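\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{a4wide}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sd}{S^{d-1}}
\newcommand{\Hde}{\mathcal{H}^{d-1}}
\newcommand{\eps}{\varepsilon}

\title{The mean width of circumscribed random polytopes\\
with an arbitrary directional distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K^{(n)}$ be the intersection of $n$ independent random halfspaces
containing a convex body $K\subset\R^d$. B\"or\"oczky, Fodor and Hug found an
asymptotic formula for its expected mean width when the normals have a positive
continuous density. We allow an arbitrary distribution $\varphi$ of the normals
and prove that their formula holds for every convex body if and only if
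$q^{-2/d}$ is integrable, where $q$ is the density of the absolutely continuous
part of $\varphi$. If widths are averaged with respect to $\varphi$ itself, the
corresponding formula holds with no assumption on $K$ or $\varphi$, and it yields
the expected number of facets. The proofs rest on two covering lemmas that are
valid for all support functions.
\end{abstract}

\section{Introduction}

Let $K$ be a convex body in $\R^d$, $d\ge2$. The approximation of $K$ by the
convex hull of $n$ independent uniform random points has been studied since the
work of R\'enyi and Sulanke \cite{RS63}. The expected missed volume, multiplied
by $n^{2/(d+1)}$, tends to a multiple of the affine surface area. B\'ar\'any
\cite{Bar92} proved this for smooth bodies, and Sch\"utt \cite{Sch94} for all
convex bodies.

In the dual construction \cite{RS68}, one intersects $n$ independent random
halfspaces containing $K$, and the mean width takes over the role of the volume.
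B\"or\"oczky and Schneider \cite{BS} determined the extreme orders of the
expected mean width difference. B\"or\"oczky, Fodor and Hug \cite{BFH} then
obtained limit formulae for this difference and for the number of facets; see
\cite{FHZ} for the volume. The body in \cite{BFH} is arbitrary, but the random
hyperplanes must have a density that is positive and continuous near the
supporting hyperplanes of $K$. This is a strong restriction, because any even
measure on the sphere occurs as the directional part of a translation invariant
measure on hyperplanes.

The purpose of this article is to remove this restriction. We determine exactly
which directional distributions make the mean width formula true for all convex
bodies, and we find the optimal rates under weaker integrability conditions. For
the mean width taken with respect to the directional distribution, and for the
number of facets, we prove limit formulae without regularity assumptions of any
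kind.

The closest earlier results are due to Hug and Schneider \cite{HS}, who continue
\cite{Sch19} and work with Poisson hyperplane processes. For an arbitrary
directional distribution $\varphi$, they bound the expected difference of the
$\varphi$-averaged widths by $O(n^{-2/(d+1)})$. They deduce the same bound for
the ordinary mean width if $\varphi$ dominates a multiple of spherical Lebesgue
measure. Their limit formulae at this order are derived from \cite{BFH} and again
require a positive continuous density.

\section{The probability model and the main results}\label{sec:main}

A convex body is a compact convex set with interior points. We refer to
\cite{Sch14} for background. Let $B^d$ be the unit ball, $\alpha_d$ its volume,
$\omega_d:=d\alpha_d$, and let $\sigma$ be the rotation invariant probability
measure on $\Sd$. We write $h_K$ for the support function of $K$ and put
$K_1:=K+B^d$. By Alexandrov's theorem, $\Hde$ almost every $x\in\partial K$ is a
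normal point, that is, $\partial K$ has a second order expansion at $x$. At such
a point, $\nu(x)$ denotes the exterior unit normal and $\kappa(x)$ the
generalized Gauss curvature. For a finite Borel measure $\psi$ on $\Sd$, let
$$
W_\psi(K):=2\int_{\Sd}h_K\,d\psi .
$$
Thus $W:=W_\sigma$ is the mean width.

Let $\varphi$ be a finite Borel measure on $\Sd$, and let $\mu$ be a probability
measure on $\Sd\times[0,1]$ of the form
\begin{equation}\label{model}
\mu(d(u,t))=\varrho(u,t)\,\varphi(du)\,dt,\qquad
\lim_{t\to0}\ \sup_{u}|\varrho(u,t)-1|=0 .
\end{equation}
For independent pairs $(U_i,T_i)$ with distribution $\mu$, we define
$$
H_i^-:=\{x\in\R^d:\langle x,U_i\rangle\le h_K(U_i)+T_i\},\qquad
K^{(n)}:=\bigcap_{i=1}^nH_i^- .
$$
The main case is $\varrho\equiv1$, the translation invariant model with
directional distribution $\varphi$. For $\varphi=\sigma$ this is the setting of
\cite[Theorem 2.1]{BFH}. The factor $\varrho$ serves to include the more general
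model of \cite[Section 5]{BFH}, which corresponds to measures $\varphi$ with a
positive continuous density.

Throughout, we write
$$
\varphi=q\,\sigma+\varphi_{\rm sing}
$$
for the Lebesgue decomposition of $\varphi$. We use the conventions
$0^{-a}=\infty$ for $a>0$ and $0\cdot\infty=0$, and the constant
$$
c_d:=\frac{(d^2+d+2)(d^2+1)}{2(d+3)\,(d+1)!}\,
\Gamma\left(\frac{d^2+1}{d+1}\right)
\left(\frac{d+1}{\alpha_{d-1}}\right)^{2/(d+1)} .
$$
A property holds for \emph{most} convex bodies if the exceptions form a set of
first Baire category with respect to the Hausdorff metric.

\begin{theo}\label{mean}
For a distribution $\mu$ as in \eqref{model}, the following are equivalent.
\begin{enumerate}
\item[\rm(a)] $\int_{\Sd}q^{-2/d}\,d\sigma<\infty$.
\item[\rm(b)] For every convex body $K$, with the value $\infty$ allowed,
\begin{equation}\label{formula}
\begin{split}
&\lim_{n\to\infty}n^{\frac2{d+1}}\,\E\bigl(W(K^{(n)}\cap K_1)-W(K)\bigr)\\
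&\qquad=2c_d\,\omega_d^{-\frac{d-1}{d+1}}\int_{\partial K}
q(\nu(x))^{-\frac2{d+1}}\kappa(x)^{\frac d{d+1}}\,\Hde(dx).
\end{split}
\end{equation}
\item[\rm(c)] For every convex body $K$,
$\E\bigl(W(K^{(n)}\cap K_1)-W(K)\bigr)=O(n^{-2/(d+1)})$.
\end{enumerate}
If {\rm(a)} holds, then the limit \eqref{formula} is finite, and the random
variables $n^{2/(d+1)}(W(K^{(n)}\cap K_1)-W(K))$ converge to it in $L^1$. If
{\rm(a)} fails, then for most convex bodies the right-hand side of
\eqref{formula} is zero while the sequence on the left is unbounded.
\end{theo}

For example, if $q(u)$ is proportional to $|\langle u,e\rangle|^a$ with
$e\in\Sd$ and $a\ge0$, then \eqref{formula} holds for all convex bodies precisely
when $a<d/2$. For the functional $W_\varphi$, which is twice the hitting
functional of \cite{HS}, no condition is needed.

\begin{theo}\label{hitting}
For every convex body $K$ and every $\mu$ as in \eqref{model},
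$$
n^{\frac2{d+1}}\bigl(W_\varphi(K^{(n)}\cap K_1)-W_\varphi(K)\bigr)\ \to\
2c_d\,\omega_d^{-\frac{d-1}{d+1}}\int_{\partial K}
q(\nu(x))^{\frac{d-1}{d+1}}\kappa(x)^{\frac d{d+1}}\,\Hde(dx)
$$
in $L^1$, and the limit is finite. In particular, the expectations converge.
\end{theo}

Let $f_{d-1}$ denote the number of facets of a polyhedral set.

\begin{theo}\label{facets}
Let $\varphi$ be arbitrary and $\varrho$ bounded. If $K$ is a convex body and $C$
is a polytope containing $K$ in its interior, then
$$
\lim_{n\to\infty}n^{-\frac{d-1}{d+1}}\,\E f_{d-1}(K^{(n)}\cap C)
=c_d\,\omega_d^{-\frac{d-1}{d+1}}\int_{\partial K}
q(\nu(x))^{\frac{d-1}{d+1}}\kappa(x)^{\frac d{d+1}}\,\Hde(dx).
$$
If $\varphi$ is not concentrated on a closed hemisphere, the same holds for
$f_{d-1}(K^{(n)})$.
\end{theo}

Some condition is needed in the last statement: if $d=3$ and $\varphi$ is uniform
on a small circle, then $K^{(n)}$ is unbounded and has $n$ facets. Our last
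theorem describes what survives of Theorem~\ref{mean} without condition (a).

\begin{theo}\label{below}
{\rm(i)} If $K$ is of class $C^2_+$, then \eqref{formula} holds for every $\mu$
as in \eqref{model}, with the value $\infty$ allowed.

{\rm(ii)} If $0<s<2/d$ and $\int q^{-s}\,d\sigma<\infty$, then every convex body
$K$ satisfies
$$
\E\bigl(W(K^{(n)}\cap K_1)-W(K)\bigr)=O\bigl(n^{-\frac{ds}{ds+d-1}}\bigr).
$$
For each such $s$, the exponent is best possible.
\end{theo}

\section{Weighted width approximation by circumscribed polytopes}

The positive parts of these results come from a statement on weighted widths. Fix
a convex body $C$ with $K\subset\operatorname{int}C$, and put
$$
\Delta_n(u):=h_{K^{(n)}\cap C}(u)-h_K(u),\qquad u\in\Sd .
$$

\begin{theo}\label{weighted}
Let $\psi$ be a finite Borel measure on $\Sd$ with absolutely continuous part
$\lambda\sigma$. Suppose that one of the following holds for some constant $c$:
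\begin{enumerate}
\item[\rm(A)] $\psi\le c\,\varphi$;
\item[\rm(B)] $\psi\le c\,\sigma$ and $\int q^{-2/d}\,d\sigma<\infty$;
\item[\rm(C)] $\psi\le c\,\sigma$, $\int q^{-2/(d+1)}\,d\sigma<\infty$, and $K$
is of class $C^2_+$.
\end{enumerate}
Then the functions $n^{2/(d+1)}\Delta_n$ are uniformly integrable with respect to
$\psi\otimes\PP$, and in $L^1(\PP)$
$$
n^{\frac2{d+1}}\int_{\Sd}\Delta_n\,d\psi\ \to\
c_d\,\omega_d^{-\frac{d-1}{d+1}}\int_{\partial K}
\lambda(\nu(x))\,q(\nu(x))^{-\frac2{d+1}}\kappa(x)^{\frac d{d+1}}\,\Hde(dx)<\infty .
$$
\end{theo}

We outline the proof, which is given in Section~\ref{sec:proof}. In almost every
fixed direction, $n^{2/(d+1)}\Delta_n$ has a limit law (Lemma~\ref{local}). It is
described by a parabolic hull process of the kind studied by Calka, Schreiber and
Yukich \cite{CSY}. The difficulty is uniform integrability. In \cite{BFH} it
comes from a majorant built from the radius of an inscribed ball, and that
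argument needs a density bounded away from zero.

We use instead the convex function and the convex bodies
$$
v(x):=\int_{\Sd}\bigl(\langle x,u\rangle-h_K(u)\bigr)_+\,\varphi(du),\qquad
K[\eps]:=\{x\in C:v(x)\le\eps\}\supset K,
$$
where $0<\eps\le1$. Up to normalization and the intersection with $C$, these are
Schneider's separation bodies \cite{Sch20}. Put
$$
D_\eps:=h_{K[\eps]}-h_K,\qquad \widetilde D_\eps:=\eps^{-2/(d+1)}D_\eps .
$$
A standard sampling argument (Lemma~\ref{sampling}) reduces the problem to the
uniform integrability of the deterministic functions $\widetilde D_\eps$. This is
proved in Lemma~\ref{caseA} for (A), and in Lemma~\ref{caseB} for (B) and (C).

Both proofs split the Macbeath regions of a support function into large and small
ones. Large regions are handled by packing them in the space of normals
(Lemma~\ref{primal}). Small regions have large polar sets, which are packed in
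the space of gradients (Lemma~\ref{dual}). Macbeath regions were brought into
random approximation by B\'ar\'any and Larman \cite{BL}, and their overlap
property goes back to Ewald, Larman and Rogers \cite{ELR}. The idea of trading
small regions for large polar ones by means of the Mahler volume is due to Arya,
da Fonseca and Mount \cite{AFM}; see also \cite{AAFM}. Here we apply it to
regions of all heights at once, which is what gives the exact exponent $2/d$.

\section{Proof of Theorem \ref{weighted}}\label{sec:proof}

We assume $o\in\operatorname{int}K$, put $m:=d-1$, and write $|\cdot|$ for
Lebesgue measure in $\R^m$. The notation $a\ll b$ means $a\le\gamma b$, where
$\gamma$ may depend on $K$, $C$, $\mu$, $\psi$ and on the exponents $p,s$ below,
but on nothing else.

Fix $e\in\Sd$, identify $e^\perp$ with $\R^m$, and put $u_z:=(e+z)/\|e+z\|$ for
$z\in\R^m$. Finitely many of the charts $\{u_z:z\in B^m\}$ cover $\Sd$. On
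bounded sets of $z$, the measure $\sigma$ is comparable to Lebesgue measure.

Let $L$ be a convex body with $rB^d\subset L\subset r^{-1}B^d$. In
Lemmas~\ref{primal} and~\ref{dual}, the constants depend only on $d$ and $r$. For
$z\in\R^m$ and $t>0$, we define
\begin{gather*}
f(z):=h_L(e+z),\qquad
M(z,t):=\{w\in\R^m:f(z+w)+f(z-w)-2f(z)\le t\},\\
b(z,t):=|M(z,t)|,\qquad N(z,t):=z+\tfrac19M(z,t).
\end{gather*}
The set $M(z,t)$ is an $o$-symmetric convex body depending continuously on
$(z,t)$. Up to translation, it is the projection of a Macbeath region of the
epigraph of $f$. By convexity,
\begin{equation}\label{dilate}
M(z,t)\subset M(z,kt)\subset kM(z,t)\qquad\text{for }k\ge1 .
\end{equation}
Since $f(z)\ge r\|z\|$, there is a fixed ball $\Omega$ containing $z+M(z,t)$ for
all $(z,t)\in B^m\times(0,1]$.

We shall use Vitali's selection procedure in the following form. Suppose that
convex bodies in $\R^m$ are indexed by some pairs $(z,t)$ with $0<t\le1$. Run
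through the ranges $2^{-j-1}<t\le2^{-j}$, $j=0,1,\ldots$, and at each step add a
maximal family of bodies disjoint from each other and from those already chosen.
This gives countably many disjoint bodies, with indices $(z_i,t_i)$, such that
the body with index $(z,t)$ meets a chosen one with $t\le2t_i$.

Maximal functions over sections of a convex function were studied by Caffarelli
and Guti\'errez \cite{CG} under a doubling hypothesis. For the symmetric sets
$N(z,t)$, no such hypothesis is needed.

\begin{lemma}\label{primal}
{\rm(i)} If $N(z,t)\cap N(z',t')\ne\emptyset$ and $t'\le kt$ with $k\ge1$, then
$z'\in z+kM(z,t)$.

{\rm(ii)} The operator
$$
\mathcal Mg(z):=\sup_{0<t\le1}\frac1{|N(z,t)|}\int_{N(z,t)}|g|
$$
is bounded from $L^2(\Omega)$ to $L^2(B^m)$.
\end{lemma}

\begin{proof}
We first show that $a\in\frac12M(z,t)$ implies
\begin{equation}\label{engulf}
\tfrac14M(z,t)\subset M(z+a,t)\subset2M(z,t).
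\end{equation}
Choose a subgradient $y_0$ of $f$ at $z$ and put
\begin{equation}\label{F}
F(w):=f(z+w)-f(z)-\langle y_0,w\rangle\ge0 .
\end{equation}
Then $F\le t$ on $M(z,t)$, and $F(a)+F(-a)\le t/2$. If $w\in\frac12M(z,t)$, then
$F(a\pm w)\le t$, so $w\in M(z+a,2t)\subset2M(z+a,t)$. If $w\in M(z+a,t)$, then
writing $\pm w/2$ as the midpoint of $a\pm w$ and $-a$ gives
$$
F(w/2)+F(-w/2)\le\tfrac12\bigl(F(a+w)+F(a-w)\bigr)+F(-a)
\le\tfrac t2+F(a)+F(-a)\le t .
$$
This proves \eqref{engulf}. For $z''\in N(z,t)\cap N(z',t')$, we obtain from
\eqref{dilate} and \eqref{engulf} that
$$
M(z',t')\subset4M(z'',t')\subset4kM(z'',t)\subset8kM(z,t).
$$
Hence $z'-z\in\frac{8k+1}9M(z,t)$, which gives (i).

For each $z\in B^m$ with $\mathcal Mg(z)>\theta$, choose a set $N(z,t)$ on which
the average of $|g|$ exceeds $\theta$, and apply the selection procedure. By (i),
the sets $z_i+2M(z_i,t_i)$ cover all these points $z$. Thus
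$|\{\mathcal Mg>\theta\}|\le18^m\theta^{-1}\int_\Omega|g|$. The function
$\mathcal Mg$ is lower semicontinuous, and $\mathcal M$ is bounded on $L^\infty$,
so (ii) follows by Marcinkiewicz interpolation.
\end{proof}

\begin{lemma}\label{dual}
For any set $\mathcal F\subset B^m\times(0,1]$, there are countably many pairs
$(z_i,t_i)\in\mathcal F$ and affine functions $\ell_i\le f$ such that
$$
\sum_i\frac{t_i^m}{b(z_i,t_i)}\ll1,
$$
and such that for each $(z,t)\in\mathcal F$ there is an index $i$ with
$$
t\le2t_i,\qquad z\in z_i+6d\,M(z_i,t_i),\qquad f(z)\le\ell_i(z)+6t_i .
$$
\end{lemma}

\begin{proof}
For $(z,t)\in\mathcal F$, consider the approximate subdifferential
$$
Y:=\{y\in\R^m:f(z+w)\ge f(z)+\langle y,w\rangle-t\text{ for all }w\}
\subset r^{-1}B^m
$$
and its difference body $A:=Y-Y$. With $y_0$ and $F$ as in \eqref{F}, the formula
for the support function of $Y$ (see \cite[Section 23]{Roc}) gives
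$$
h_{Y-y_0}(w)=\inf_{k>0}\frac{F(kw)+t}k\ge\min\{t,F(w)\},
$$
as one sees by treating $k\le1$ and $k\ge1$ separately. Therefore $h_A(w)<t$
implies $F(w)+F(-w)<t$, and the polar set $A^*$ satisfies $tA^*\subset M(z,t)$.
In particular, $A$ has interior points. Mahler's inequality
$|A|\,|A^*|\ge4^m/(m!)^2$ now yields
\begin{equation}\label{mahler}
t^m/b(z,t)\ll|A| .
\end{equation}

Let $\bar y$ be the centroid of $Y$. Since $\bar y-Y\subset m(Y-\bar y)$, we have
$\bar y+\frac1dA\subset Y$. We apply the selection procedure to the bodies
$Y':=\bar y+\frac1{2d}A$ and mark the chosen objects by the index $i$. The bodies
$Y_i'$ are disjoint subsets of $r^{-1}B^m$, so \eqref{mahler} gives the bound on
the sum. Put
$$
\ell_i(\zeta):=f(z_i)+\langle\bar y_i,\zeta-z_i\rangle-t_i\le f(\zeta).
$$

Given $(z,t)\in\mathcal F$, there are $i$ with $t\le2t_i$ and a point
$y\in Y'\cap Y_i'$. For $a\in\frac1{2d}A_i$ we have $y+a\in Y_i$ and $y\in Y$.
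Hence
$$
\langle y+a,z-z_i\rangle-t_i\le f(z)-f(z_i)\le\langle y,z-z_i\rangle+t .
$$
It follows that $\langle a,z-z_i\rangle\le3t_i$ for all such $a$, that is,
$z-z_i\in6d\,t_iA_i^*\subset6d\,M(z_i,t_i)$. Taking $a=y-\bar y_i$, we also get
$f(z)-\ell_i(z)\le\langle a,z-z_i\rangle+t+t_i\le6t_i$.
\end{proof}

For $\Sigma\subset\Sd$, let $\Sigma_\delta$ be the closed $\delta$-neighborhood
of $\Sigma$ in $\Sd$. The case $\Sigma=\Sd$ of the next lemma is the
approximation theorem of Bronshtein and Ivanov \cite{BI}. The gain for small sets
$\Sigma$ will dispose of $\varphi_{\rm sing}$.

\begin{lemma}\label{approx}
There is a constant $\gamma_1$ with the following property. If $L_0$ is a convex
body with $o\in L_0\subset C$, if $\emptyset\ne\Sigma\subset\Sd$ and $0<t\le1$,
then there is a set $X\subset L_0$ with
$$
\#X\ll t^{-m/2}\,\sigma\bigl(\Sigma_{\gamma_1\sqrt t}\bigr)^{1/2}
\qquad\text{and}\qquad
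h_{L_0}(u)\le\max_{x\in X}\langle x,u\rangle+t\quad\text{for }u\in\Sigma .
$$
\end{lemma}

\begin{proof}
We may assume $\Sigma=\{u_z:z\in Z\}$ with $Z\subset B^m$. Take $L:=L_0+B^d$ and
$t':=t/6$. The function $f$ is the sum of a convex function and
$(1+\|z\|^2)^{1/2}$, which is uniformly convex on $\Omega$. Hence
$M(z,t')\subset\gamma_1\sqrt t\,B^m$ for $z\in B^m$ and a suitable $\gamma_1$.
Consequently all $N(z,t')$, $z\in Z$, lie in a set of measure
$\ll\beta:=\sigma(\Sigma_{\gamma_1\sqrt t})$. Put $\theta:=t^{m/2}\beta^{1/2}$.

Apply Lemma~\ref{dual} to the pairs $(z,t')$ with $z\in Z$ and
$b(z,t')\le\theta$. This gives $\ll\theta t^{-m}$ affine minorants of $f$ such
that, at each of these points $z$, one of them is at least $f(z)-t$. Among the
remaining $z\in Z$, choose a maximal family of points $z_i$ with disjoint sets
$N(z_i,t')$. It has $\ll\beta/\theta$ members. By Lemma~\ref{primal}(i), every
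remaining $z$ lies in some $z_i+M(z_i,t')$, and on this set a supporting affine
function at $z_i$ is at least $f-t'$. In total we have $\ll t^{-m/2}\beta^{1/2}$
affine minorants.

Write such a minorant as $\ell(z)=\langle y,e+z\rangle$ with $y\in\R^d$. Then
$\langle y,a\rangle\le h_L(a)$ whenever $\langle a,e\rangle\ge0$, so
$y\in L-[0,\infty)e$. After increasing $\ell$ by a constant, we have $y\in x+B^d$
for some $x\in L_0$. Then
$h_{L_0}(e+z)-\langle x,e+z\rangle\le f(z)-\ell(z)$ for all $z$. These points $x$
form the set $X$.
\end{proof}

\begin{lemma}\label{caseA}
The functions $\widetilde D_\eps$ are uniformly integrable with respect to
$\varphi$, and $\int\widetilde D_\eps\,d\varphi_{\rm sing}\to0$ as $\eps\to0$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{approx} to $L_0=K[\eps]$. If $u\in\Sigma$ and $D_\eps(u)\ge2t$,
then $\langle x,u\rangle-h_K(u)\ge t$ for some $x\in X$. For a given $x$, the set
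of these $u$ has $\varphi$-measure at most $v(x)/t\le\eps/t$. Thus
\begin{equation}\label{weak}
\varphi\bigl(\Sigma\cap\{D_\eps\ge2t\}\bigr)\ll
\eps\,t^{-\frac{d+1}2}\sigma\bigl(\Sigma_{\gamma_1\sqrt t}\bigr)^{1/2},
\qquad0<t\le1 .
\end{equation}
Since $D_\eps\ll1$, the case $\Sigma=\Sd$ gives
$\varphi\{\widetilde D_\eps\ge a\}\ll a^{-(d+1)/2}$ for all $a>0$. This implies
uniform integrability, as $(d+1)/2>1$.

If $\Sigma$ is compact and $\sigma(\Sigma)=0$, then \eqref{weak} shows that
$\varphi(\Sigma\cap\{\widetilde D_\eps\ge a\})\to0$ for each $a>0$. Such sets
carry all but an arbitrarily small part of $\varphi_{\rm sing}$. So
$\widetilde D_\eps\to0$ in $\varphi_{\rm sing}$-measure, and hence in
$L^1(\varphi_{\rm sing})$.
\end{proof}

From now on $L=K$. Fix $\gamma_2\ge1$ with $h_C-h_K\le\gamma_2$ on $\Sd$. For
given $\eps$, we abbreviate
$$
t(z):=D_\eps(u_z)/\gamma_2\in[0,1],\qquad b(z):=b(z,t(z)),
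$$
and we consider only points $z\in B^m$ with $t(z)>0$.

\begin{lemma}\label{twobounds}
{\rm(i)} For $p,\theta>0$, the set $Z:=\{z:b(z)^2\le\theta\,t(z)^{m-p}\}$
satisfies $\int_Zt(z)^p\,dz\ll\theta$.

{\rm(ii)} If $s>0$ and $\int q^{-s}\,d\sigma<\infty$, then there is a function
$G$, independent of $\eps$, with $\int_{B^m}G^s<\infty$ and
$t(z)b(z)\le\eps\,G(z)$.
\end{lemma}

\begin{proof}
Lemma~\ref{dual}, applied to the pairs $(z,t(z))$ with $z\in Z$, gives
$$
\int_Zt(z)^p\,dz\le\sum_i(2t_i)^p(6d)^mb(z_i)
\ll\theta\sum_i\frac{t_i^m}{b(z_i)}\ll\theta .
$$

For (ii), put $g(\zeta):=q(u_\zeta)^{-s/2}$, so that $g\in L^2(\Omega)$. Fix $z$,
write $t=t(z)$, and choose $x\in K[\eps]$ with
$\langle x,u_z\rangle=h_{K[\eps]}(u_z)$. The function
$\phi(\zeta):=\langle x,e+\zeta\rangle-f(\zeta)$ satisfies $\phi(z)\ge t$.
Therefore
$$
\phi(z+w)+\phi(z-w)\ge2\phi(z)-t\ge t\qquad\text{for }w\in M(z,t).
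$$
So $\phi\ge t/2$ on a set $O\subset N(z,t)$ with $|O|\ge\frac12|N(z,t)|$. By
Jensen's inequality,
$$
\eps\ge v(x)\gg t\int_Oq(u_\zeta)\,d\zeta
\ge t\,|O|\left(\frac1{|O|}\int_Og\right)^{-2/s}
\gg t\,b(z)\,\mathcal Mg(z)^{-2/s}.
$$
By Lemma~\ref{primal}(ii), we can take for $G$ a multiple of
$(\mathcal Mg)^{2/s}$.
\end{proof}

\begin{lemma}\label{caseB}
In cases {\rm(B)} and {\rm(C)}, the functions $\widetilde D_\eps$ are uniformly
integrable with respect to $\sigma$.
\end{lemma}

\begin{proof}
It suffices to work in one chart. In case (B), let $\delta>0$ and use
Lemma~\ref{twobounds} with $p=1$, $\theta=\delta\eps^{2/(d+1)}$ and $s=2/d$. The
integral of $\eps^{-2/(d+1)}t(z)$ over $Z$ is $\ll\delta$. For $z\notin Z$ we
have $\theta\,t(z)^d<t(z)^2b(z)^2\le\eps^2G(z)^2$, and so
$$
\eps^{-\frac2{d+1}}t(z)\le\delta^{-1/d}G(z)^{2/d}.
$$
The right-hand side is integrable and independent of $\eps$. As $\delta$ is
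arbitrary, the assertion follows.

In case (C), $f$ is of class $C^2$, so $b(z)\gg t(z)^{m/2}$. Now
Lemma~\ref{twobounds}(ii) with $s=2/(d+1)$ gives the integrable bound
$\eps^{-2/(d+1)}t(z)\ll G(z)^{2/(d+1)}$.
\end{proof}

We return to the random polytope. The counting argument in the next proof is well
known from randomized linear programming; see G\"artner and Welzl \cite{GW}.

\begin{lemma}\label{sampling}
For all $u$, $n$ and $\eps$, we have
$\E\bigl(\Delta_n(u)-D_\eps(u)\bigr)_+\ll D_\eps(u)/(n\eps)$. In particular,
$\E\Delta_n(u)\ll D_{1/n}(u)$.
\end{lemma}

\begin{proof}
Order $\R^d$ lexicographically with respect to an orthonormal basis whose first
vector is $u$, and let $x_n$ be the largest point of $K^{(n)}\cap C$. The points
of $C$ larger than $x_{n+1}$ form a convex set which misses
$H_1^-\cap\dots\cap H_{n+1}^-$. The halfspaces have a common point, so by Helly's
theorem this set already misses the intersection of at most $d$ of them. Deleting
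any other halfspace leaves the largest point unchanged. By symmetry,
$$
\PP(x_n\notin H_{n+1}^-)\le\frac d{n+1}.
$$
By \eqref{model}, $\varrho\ge1/2$ for small $t$, and hence
$\PP(x\notin H_{n+1}^-)\gg v(x)$ for $x\in C$. It follows that
$\E v(x_n)\ll1/n$.

If $v(x_n)\le\eps$, then $\Delta_n(u)\le D_\eps(u)$. Otherwise, take $x\in K$
with $\langle x,u\rangle=h_K(u)$. Since $v$ is convex and $v(x)=0$, the point
$x+\eps v(x_n)^{-1}(x_n-x)$ lies in $K[\eps]$. Hence
$\Delta_n(u)\le D_\eps(u)v(x_n)/\eps$. Taking expectations completes the proof.
\end{proof}

It remains to find the limit in a fixed direction. Call $u\in\Sd$ \emph{regular}
if $h_K$ has a second order Taylor expansion at $u$, and the total variation of
$\varphi-q(u)\sigma$ on the cap of radius $\delta$ about $u$ is $o(\delta^m)$. By
the theorems of Alexandrov and Lebesgue, $\sigma$ almost all directions are
regular. Let $R_K(u)$ be the determinant of the Hessian of $h_K$ at $u$,
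restricted to $u^\perp$.

We need two known facts (see \cite{Hug96,Hug98}). First, $R_K$ is the density,
with respect to $\Hde$, of the absolutely continuous part of the surface area
measure of $K$. Second, for every Borel function $g:\Sd\to[0,\infty]$,
\begin{equation}\label{transform}
\int_{\Sd}g\,R_K^{\frac1{d+1}}\,d\Hde
=\int_{\partial K}g(\nu(x))\,\kappa(x)^{\frac d{d+1}}\,\Hde(dx).
\end{equation}
This is \cite[Lemma 6.1]{BFH} for the function $g(\nu)\kappa^{(d-1)/(d+1)}$,
because $R_K(u)>0$ implies that $\nabla h_K(u)$ is a normal point with curvature
$1/R_K(u)$. It also shows that the boundary integrals in our theorems do not
depend on the versions of $q$ and $\lambda$.

Let $Q$ be a positive semidefinite quadratic form on $\R^m$, and let $\Pi$ be a
Poisson process of constant intensity $a\ge0$ on $\R^m\times[0,\infty)$. Define
$$
\xi(Q,a):=\inf\sum_i\eta_i\bigl(\tfrac12Q(z_i)+t_i\bigr),
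$$
where the infimum is over all finite families $(z_i,t_i)\in\Pi$ and weights
$\eta_i\ge0$ with $\sum\eta_i=1$ and $\sum\eta_iz_i=o$. This is the height over
$o$ of the lower convex hull of the points $(z_i,\frac12Q(z_i)+t_i)$. It is
almost surely finite for $a>0$, and $\xi(Q,0)=\infty$. Put
$\xi:=\xi(\|\cdot\|^2,1)$. For $a>0$,
\begin{equation}\label{scaling}
\xi(Q,a)\quad\text{has the law of}\quad(a^{-2}\det Q)^{\frac1{d+1}}\,\xi .
\end{equation}
For definite $Q$, this follows from a linear change of $z$ and a scaling
$(z,t)\mapsto(kz,k^2t)$. For degenerate $Q$, let $\delta\to0$ in the inequality
$0\le\xi(Q,a)\le\xi(Q+\delta\|\cdot\|^2,a)$.

\begin{lemma}\label{local}
Let $u$ be regular, with $q(u)>0$ or $R_K(u)>0$. Then, in distribution on
$[0,\infty]$,
$$
n^{\frac2{d+1}}\Delta_n(u)\ \to\ \Lambda(u)\,\xi,\qquad
\Lambda(u):=\left(\frac{\omega_d^2R_K(u)}{q(u)^2}\right)^{\frac1{d+1}},
$$
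where the limit is $\infty$ if $q(u)=0$. For two distinct such directions, the
convergence holds jointly, with independent limits.
\end{lemma}

\begin{proof}
For this proof, translate $K$ and $C$ so that $\nabla h_K(u)=o$. Put
$\tau:=n^{-2/(d+1)}$, so that $n\tau^{1+m/2}=1$. Locally uniformly in
$z\in u^\perp$,
$$
0\le f_\tau(z):=\tau^{-1}h_K(u+\sqrt\tau z)\to\tfrac12Q(z),
\qquad\text{where }\det Q=R_K(u).
$$
If $\langle U_i,u\rangle>0$, there is a unique pair
$(z_i,t_i)\in u^\perp\times[0,\infty)$ with
\begin{equation}\label{halfspace}
H_i^-=\bigl\{x:\langle x,u+\sqrt\tau z_i\rangle\le\tau(f_\tau(z_i)+t_i)\bigr\}.
\end{equation}
By \eqref{model} and the regularity of $u$, the law of $(z_i,t_i)$, multiplied by
$n$, converges in total variation on bounded sets to $a:=q(u)/\omega_d$ times
Lebesgue measure. On any fixed bounded set $\mathcal B$, these points can
therefore be coupled with $\Pi$ so that the two configurations agree with
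probability tending to one.

Write $\zeta:=\xi(Q,a)$ and fix $k>\delta>0$. We claim that, for a large enough
$\mathcal B$ and outside an event of probability at most $\delta+o(1)$,
\begin{equation}\label{sandwich}
\zeta<k-\delta\ \Rightarrow\ \Delta_n(u)<k\tau,\qquad\qquad
\zeta>k+\delta\ \Rightarrow\ \Delta_n(u)\ge k\tau .
\end{equation}
If $\zeta<k-\delta$, then, apart from an event of small probability, this is
witnessed by a convex combination of points in $\mathcal B$. The same combination
of the inequalities \eqref{halfspace} gives
$\Delta_n(u)\le\tau\sum\eta_i(f_\tau(z_i)+t_i)<k\tau$ for large $n$.

For the second implication we may assume that $Q$ is definite, since otherwise
$\zeta=0$. If $\zeta>k+\delta$, there is $y\in u^\perp$ with
\begin{equation}\label{minorant}
\langle y,z\rangle+k+\delta\le\tfrac12Q(z)+t\qquad\text{for all }(z,t)\in\Pi .
\end{equation}
Indeed, take a subgradient at $o$ of the lower convex hull if $a>0$, and $y=o$ if
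$a=0$. Outside an event of small probability, $\|y\|\le r_1$ for a fixed $r_1$.
For large $n$, the point $x:=\sqrt\tau y+k\tau u$ then lies in $C$.

Choose $r_2$ such that $\frac12Q(z)>r_1r_2+k$ for $\|z\|=r_2$. For large $n$, the
convex set $\{z:f_\tau(z)<\langle y,z\rangle+k\}$ contains $o$ and misses the
sphere of radius $r_2$, so it lies inside this sphere. Hence the open convex cone
$\{w:h_K(w)<\langle x,w\rangle\}$ has a nonempty bounded section with
$u+u^\perp$, and is spanned by this section. Consequently, a halfspace $H_i^-$
not containing $x$ must have the form \eqref{halfspace} with $\|z_i\|\le r_2$ and
$$
f_\tau(z_i)+t_i<\langle y,z_i\rangle+k\le r_1r_2+k .
$$
If $\mathcal B\supset r_2B^m\times[0,r_1r_2+k]$ and the coupling succeeds, then
\eqref{minorant} excludes this for large $n$. So $x\in K^{(n)}\cap C$, which
proves \eqref{sandwich}.

The convergence follows from \eqref{scaling} and \eqref{sandwich}. For two
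distinct directions, the sets $\mathcal B$ correspond to disjoint sets of pairs
$(U,T)$ when $n$ is large. The two couplings can then be carried out together,
with independent Poisson processes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weighted}]
Put $\widetilde\Delta_n:=n^{2/(d+1)}\Delta_n$. By Lemmas~\ref{caseA}
and~\ref{caseB}, the functions $\widetilde D_\eps$ are uniformly integrable with
respect to $\psi$. For $1\le k\le n$, Lemma~\ref{sampling} with $\eps=k/n$ gives
$$
\E\int\bigl(\widetilde\Delta_n-k^{\frac2{d+1}}\widetilde D_{k/n}\bigr)_+\,d\psi
\ll k^{-\frac{d-1}{d+1}} .
$$
Since $k$ can be taken large, the functions $\widetilde\Delta_n$ are uniformly
integrable with respect to $\psi\otimes\PP$.

The singular part of $\psi$ is zero in cases (B) and (C), and is at most
$c\,\varphi_{\rm sing}$ in case (A). By Lemmas~\ref{caseA} and~\ref{sampling},
its contribution tends to zero in $L^1$.

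In all three cases, $\lambda\sigma$ almost every $u$ is regular and has $q(u)>0$.
Fix $k>0$. By Lemma~\ref{local} and bounded convergence, the mean of
$\int\min\{\widetilde\Delta_n,k\}\,\lambda\,d\sigma$ tends to
$\int\E\min\{\Lambda\xi,k\}\,\lambda\,d\sigma$. Its variance is a double integral
of bounded covariances that tend to zero for almost all pairs of directions, so
it tends to zero. Uniform integrability allows us to let $k\to\infty$, and we
obtain
$$
\int\widetilde\Delta_n\,d\psi\ \to\ \E\xi\int\Lambda\lambda\,d\sigma<\infty
\qquad\text{in }L^1 .
$$
For $K=B^d$, $C=K_1$, $\varphi=\psi=\sigma$ and $\varrho\equiv1$, a comparison
with \cite[Theorem 2.1]{BFH} shows that $\E\xi=c_d$. Now \eqref{transform} gives
the stated form of the limit.
\end{proof}

\section{Baire category and the proofs of Theorems \ref{mean}--\ref{facets}}

Theorem~\ref{hitting} is case (A) of Theorem~\ref{weighted}, with $\psi=2\varphi$
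and $C=K_1$. For the ordinary mean width, put
$$
a_n(K):=n^{\frac2{d+1}}\,\E\bigl(W(K^{(n)}\cap K_1)-W(K)\bigr).
$$
Lemma~\ref{local} and Fatou's lemma show that, for every $K$ and every $\mu$,
\begin{equation}\label{fatou}
\liminf_{n\to\infty}a_n(K)\ge2c_d\,\omega_d^{\frac2{d+1}}
\int_{\Sd}q^{-\frac2{d+1}}R_K^{\frac1{d+1}}\,d\sigma .
\end{equation}
By \eqref{transform}, this lower bound equals the right-hand side of
\eqref{formula}. We combine it with a category argument in the manner of Gruber
\cite{Gru}.

\begin{proof}[Proof of Theorem \ref{mean}]
If (a) holds, then case (B) of Theorem~\ref{weighted}, with $\psi=2\sigma$ and
$C=K_1$, gives (b), (c), the finiteness of the limit and the convergence in
$L^1$.

Suppose that (a) fails, that is, $q^{-2/(d+1)}\notin L^{(d+1)/d}(\sigma)$. By the
converse of H\"older's inequality, there is a nonnegative $g\in L^{d+1}(\sigma)$
with $\int g\,q^{-2/(d+1)}\,d\sigma=\infty$. The function
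$1+g(u)^{d+1}+g(-u)^{d+1}$ is positive, even and integrable. By Minkowski's
existence theorem, it is the density of the surface area measure of a convex body
$K_0$, and so it equals $R_{K_0}$ almost everywhere. For any convex body $K$ and
any $\delta>0$, we have almost everywhere
$$
R_{K+\delta K_0}\ge\delta^mR_{K_0}\ge\delta^mg^{d+1}.
$$
Hence $a_n(K+\delta K_0)\to\infty$, by \eqref{fatou}.

For fixed pairs $(U_i,T_i)$, the intersection $K^{(n)}\cap K_1$ has interior
points and therefore depends continuously on $K$. By bounded convergence, each
$a_n$ is continuous. So the sets $\{K:\sup_na_n(K)>k\}$, $k\in\mathbb N$, are
open, and we have just shown that they are dense. Thus $(a_n(K))$ is unbounded
for most $K$. On the other hand, Zamfirescu \cite{Zam} proved that most convex
bodies have $\kappa=0$ almost everywhere. This proves the last assertion of the
theorem. As the convex bodies form a Baire space, both (b) and (c) fail.
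\end{proof}

\begin{proof}[Proof of Theorem \ref{facets}]
We use Efron's argument. Almost surely, $H_{n+1}^-$ contributes a facet to
$K^{(n+1)}\cap C$ if and only if $T_{n+1}<\Delta_n(U_{n+1})$. Hence
$$
\E f_{d-1}(K^{(n+1)}\cap C)=(n+1)\,\E\int_{\Sd}
\int_0^{\min\{1,\Delta_n(u)\}}\varrho(u,t)\,dt\,\varphi(du)+O(1).
$$
Given $\delta>0$, choose $t_0\in(0,1)$ with $|\varrho-1|\le\delta$ for
$t\le t_0$. The inner integral differs from $\Delta_n(u)$ by at most
$$
\delta\Delta_n(u)+(1+\sup\varrho)\,\Delta_n(u)\,\mathbf 1\{\Delta_n(u)>t_0\}.
$$
By the uniform integrability in Theorem~\ref{weighted}, the
$\varphi\otimes\PP$-integral of the second term is $o(n^{-2/(d+1)})$. The first
assertion now follows from case (A) with $\psi=\varphi$.

If $\varphi$ is not concentrated on a closed hemisphere, then finitely many
points of its support positively span $\R^d$. There are neighborhoods of these
points and a polytope $C$ such that $K^{(n)}\subset\operatorname{int}C$ whenever
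each neighborhood contains one of $U_1,\ldots,U_n$. This fails with exponentially
small probability, and both facet numbers are $O(n)$. The second assertion
follows.
\end{proof}

\noindent{\bf Remark.} The formulae for the expectations carry over to the
$K$-cell of a stationary Poisson hyperplane process with intensity $n$ and
nondegenerate directional distribution $\varphi$, as considered in \cite{HS},
with $2n$ in place of $n$. Indeed, by the exponential tail bound for the
circumradius in \cite[Lemma 1]{HS}, intersecting the cell with $K+kB^d$, for a
large fixed $k$, causes an exponentially small error. The number of hyperplanes
that meet $K+kB^d$ and miss $K$ is Poisson with mean $2kn$. After scaling by
$1/k$, they follow our model for $k^{-1}K$ with $\varrho\equiv1$, and the powers
of $k$ cancel by homogeneity. In particular, the upper bound of
\cite[Theorem 2]{HS} becomes a limit formula in its full generality.

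\section{Approximation below the critical exponent}

In this section we prove Theorem~\ref{below}, with $C=K_1$.

\begin{proof}[Proof of {\rm(i)}]
If $q^{-2/(d+1)}$ is integrable, we use case (C) of Theorem~\ref{weighted}.
Otherwise both sides of \eqref{formula} are infinite by \eqref{fatou}, because
$R_K$ is bounded away from zero.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Let $G$ be the function from Lemma~\ref{twobounds}(ii), and let $k>0$. Where
$G(z)\le k$, we have $b(z)^2\le\eps^2k^2t(z)^{-2}$. Lemma~\ref{twobounds}(i) with
$p=d+1$ therefore gives $\int_{\{G\le k\}}t(z)^{d+1}\,dz\ll\eps^2k^2$. Moreover,
$|\{G>k\}|\ll k^{-s}$. Summing over the charts and optimizing in $k$, we find
that for $y>0$
\begin{equation}\label{tail}
\sigma\{D_\eps>y\}\ll\inf_{k>0}\bigl(k^{-s}+\eps^2k^2y^{-(d+1)}\bigr)
\ll\bigl(\eps^2y^{-(d+1)}\bigr)^{\frac s{s+2}} .
\end{equation}
The right-hand side equals $y^m$ at $y=y_1:=\eps^{s/(ds+m)}$.

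Let $y_*:=\max D_\eps$. The functions $D_\eps$ are uniformly Lipschitz, so
$\sigma\{D_\eps>y_*/2\}\gg y_*^m$. Together with \eqref{tail}, this gives
$y_*\ll y_1$. Since $s<2/d$, we have $(d+1)s/(s+2)<1$, and integrating
\eqref{tail} over $0<y\le y_*$ yields $\int D_\eps\,d\sigma\ll y_1^d$. The upper
bound now follows from Lemma~\ref{sampling} with $\eps=1/n$.

To see that the exponent is optimal, let $K$ have a facet with exterior normal
$e$, and let $x$ be a relative interior point of this facet. Then
$h_K(u)\ge\langle x,u\rangle+r\|u|e^\perp\|$ for some $r>0$, where $u|e^\perp$ is
the orthogonal projection of $u$ onto $e^\perp$. Take $\varrho\equiv1$ and
$\varphi=q\sigma$, with $q(u)$ proportional to $\|u|e^\perp\|^a$ and $0<a<m/s$.
Then $q^{-s}$ is integrable.

The halfspace $H_i^-$ can miss $x+te$ only if $\|U_i|e^\perp\|\le t/r$ and
$T_i\le t$. This event has probability $\ll t^{d+a}$. If $t$ is a sufficiently
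small multiple of $n^{-1/(d+a)}$, then $x+te\in K^{(n)}\cap K_1$ with probability
at least $1/2$. In that case $\Delta_n\ge t/2$ on a cap of radius $\gg t$ about
$e$. Hence
$$
\E\bigl(W(K^{(n)}\cap K_1)-W(K)\bigr)\gg n^{-\frac d{d+a}} .
$$
As $a\to m/s$, the exponent $d/(d+a)$ tends to $ds/(ds+d-1)$.
\end{proof}

\end{document}
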